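# The threshold for radial symmetry of the singular $Q$-curvature equation on $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite volume solutions of $\Delta^2u=6|X|^{4\gamma}e^{4u}$ on $\mathbb R^4$ with sub-quadratic growth. We prove that for $0<\gamma\le1$ every such solution is radial, hence unique up to scaling. The endpoint is sharp: non-radial solutions exist for every $\gamma\in(1,2)$. The main tool is a spectral gap inequality for the linearized equation on functions that are odd under the Kelvin transform.

*AMS subject classification:* 35J30, 35B06, 53C21.

## 1. Introduction

On a four-manifold, the search for conformal metrics of constant $Q$-curvature plays the role that uniformization plays on surfaces [CY, DM]. If the metrics have a conical point of order $\gamma>-1$, their concentration at that point is modelled on

$$\Delta^2u=6|X|^{4\gamma}e^{4u}\ \text{ in }\mathbb R^4,\qquad |X|^{4\gamma}e^{4u}\in L^1(\mathbb R^4),\qquad u=o(|X|^2)\ \text{ at infinity}.\tag{1.1}$$

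Solutions of (1.1) are called *normal*. They correspond to metrics of constant $Q$-curvature on $\mathbb S^4$ with two conical points of order $\gamma$. The problem is invariant under the scaling

$$u(X)\mapsto u(\lambda X)+(1+\gamma)\log\lambda.\tag{1.2}$$

The planar analogue was solved by Prajapat and Tarantello [PT], who found non-radial solutions exactly when $\gamma$ is a nonnegative integer. In dimension four, Lin [L] classified the solutions for $\gamma=0$. For $-1<\gamma<0$, radial symmetry and uniqueness are due to Fang–Ma [FM] and Ahmedou–Wu–Zhang [AWZ]. The latter pose the case $\gamma>0$ as their first open question; see also [HMM].

Recently Li, Li, Wei and Yang [LLWY] proved radial symmetry for sufficiently small $\gamma>0$, by compactness. They also found non-radial branches bifurcating from the radial one, the first at some $\gamma\in(2,3)$. We determine where symmetry is first lost.

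**Theorem 1.1.** *Let $0<\gamma\le1$. Every solution of (1.1) is radially symmetric about the origin, and is unique up to the scaling (1.2).*

**Theorem 1.2.** *For every $\gamma\in(1,2)$, problem (1.1) has a non-radial solution.*

Together with the results above, Theorem 1.1 classifies all solutions of (1.1) for $-1<\gamma\le 1$. In contrast with the plane, symmetry holds at the integer $\gamma=1$. It fails immediately afterwards, before any bifurcation from the radial branch.

**Remark 1.3.** Our estimates are specific to dimension four. We do not describe the full solution set for $\gamma>1$.

We now describe the proof. By [LLWY], a solution is Kelvin symmetric and monotone in the cylindrical variable. Its dilation derivative is therefore a ground state of the linearized operator on odd functions. Our main new step is to test this operator on the rotations of $\mathbb S^4$ that move the conical points. This bounds the second moments of the volume measure and excludes splitting into two bubbles when $\gamma\le1$. An entropy inequality then bounds the density, and a spectral argument that treats quadratic harmonics separately gives symmetry.

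Three ingredients are adapted from the work of Gui, Hu, Li, Wei, Xie and Ye on the Chang–Yang conjecture [GLWY, GHLWXY]. They are the identity in Lemma 2.1, the moment recursion in Lemma 5.1, and the comparison of a logarithmic mean with a spectral gap. The numerical inequalities below concern explicit elementary functions, and we record the values needed to check them.

Section 2 transfers the problem to the sphere, and Section 3 studies odd functions. Sections 4 and 5 contain the a priori estimates. Both theorems are proved in Section 6. An auxiliary function is constructed in the appendix.

## 2. Preliminaries on entire solutions

We use the following known results, valid for all $\gamma>0$.

**Theorem A.**

1. ([AWZ, Theorem 1.3 and Lemma 2.7].) *A solution of (1.1) satisfies $6\int|X|^{4\gamma}e^{4u}=16\pi^2(1+\gamma)$ and*
$$u(X)=\frac3{4\pi^2}\int\log\frac{|Y|}{|X-Y|}\,|Y|^{4\gamma}e^{4u(Y)}dY+\mathrm{const}.$$
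*Moreover, $u+2(1+\gamma)\log|X|$ is bounded for $|X|\ge1$.*
2. ([LLWY, Theorem 1.1 and its moving plane proof].) *After a scaling, $u(e^t\theta)+(1+\gamma)t$ is even in $t$ and nonincreasing for $t>0$, for every $\theta\in\mathbb S^3$.*
3. ([LLWY, Theorem 1.2].) *There is exactly one radial solution up to scaling.*

Until Section 6.2 we assume $0<\gamma\le1$ and fix a solution scaled as in (2). Put

$$N=4(1+\gamma)\in(4,8],\qquad n=8-N,\qquad \vartheta=\frac{\gamma}{1+\gamma}\le\frac12 .$$

Write $X=e^t\theta$, $C=\cosh t$, $s=\sinh t$ and $z=\tanh t$. Identify $(t,\theta)$ with $x=(x',z)\in\mathbb S^4$, where $x'=\theta/C$. Let $d\theta$ and $\sigma$ be the uniform probability measures on $\mathbb S^3$ and $\mathbb S^4$. For a signed measure $\mu$, set

$$U_\mu(x)=-\int\log(1-x\cdot y)\,d\mu(y),\qquad [\mu,\mu']=N\int U_\mu\,d\mu'.$$

If $H$ is a spherical harmonic of degree $j\ge1$ on $\mathbb S^4$, then

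$$U_{H\sigma}=\frac{6}{j(j+1)(j+2)(j+3)}H.\tag{2.1}$$

In particular, $[\cdot,\cdot]$ is positive on measures of total mass zero. We also recall that

$$\int\log\big(2\cosh t-2\theta\cdot\theta'\big)\,d\theta'=W(t):=|t|+\tfrac12e^{-2|t|}.\tag{2.2}$$

Let $\nu=\rho\,dt\,d\theta$ be the probability measure proportional to $|X|^{4\gamma}e^{4u}dX$. Let $E$ denote integration against $\nu$, and put $\Psi=U_\nu$. Since

$$|X-Y|^2=2e^{t+t'}\cosh t\cosh t'\,(1-x\cdot y),$$

Theorem A gives

$$\rho=\mathrm{const}\cdot C^{-N}e^{N\Psi},\qquad \tilde\rho:=\frac{d\nu}{d\sigma}=\mathrm{const}\cdot(1-z^2)^{2\gamma}e^{N\Psi}.\tag{2.3}$$

The density $\tilde\rho$ is bounded, so $\Psi\in C^3(\mathbb S^4)$. This and $N>4$ justify the integrations by parts below. Set

$$S=Es^2,\quad T=1+2S,\quad Z=Ez^2,\quad \bar C=EC,\quad b=Ex',\quad M=E[x'\otimes x'].$$

Let $m$ be the largest eigenvalue of $M$. In double integrals, $\delta\varphi$ means $\varphi(x)-\varphi(y)$.

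**Lemma 2.1.** *Let $e=(e',e_5)\in\mathbb S^4$, $\xi=e\cdot x$, and let $\varphi=\varphi(\xi)$ be $C^1$. Then*

$$E[(1-\xi^2)\varphi']+4\gamma E[\varphi\,C^2e'\cdot x']=\frac N2\iint\frac{\delta\varphi\,\delta\xi}{1-x\cdot y}\,d\nu\,d\nu .\tag{2.4}$$

*In particular,*

$$E[C\theta]=0.\tag{2.5}$$

*Proof.* We have $\Delta\xi=-4\xi$ and

$$\nabla\xi\cdot\nabla\log\tilde\rho=4\gamma C^2e'\cdot x'+4\xi-N\int\frac{\delta\xi}{1-x\cdot y}\,d\nu(y).$$

Integrate $\operatorname{div}(\tilde\rho\varphi\nabla\xi)$ and symmetrize. The choice $\varphi=1$ gives (2.5). ∎

## 3. The linearized equation on odd functions

Take any unit vector of $\mathbb R^4$ as the first coordinate vector. Let

$$R=z\partial_{x_1}-x_1\partial_z,\qquad B=-\partial_t\log\rho,\qquad \phi=R\log\tilde\rho .$$

Both $B$ and $\phi$ are odd in $t$, and $zB\ge0$. Translation invariance on the cylinder and rotation invariance on the sphere give

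$$B=NU_{B\nu},\qquad \phi=NU_{\phi\nu}+4\gamma s\theta_1.\tag{3.1}$$

Define the positive measure $\nu^*=zB\nu$, with integral $E^*$. Then $E^*G=E\,\partial_t(zG)$. Using (2.5), we find

$$E^*1=1-Z,\quad E^*C=\bar C,\quad E^*C^2=T,\quad E^*[C^2x']=0,\quad E^*[\theta\otimes\theta]=M.\tag{3.2}$$

For $y=(y',y_5)$ put

$$k(x,y)=\frac1{2zy_5}\log\frac{1-x'\cdot y'+zy_5}{1-x'\cdot y'-zy_5}\ \ge\ \frac1{1-x'\cdot y'} .$$

For even $g$, reflection in the equator gives $U_{gB\nu}=z\int k(\cdot,y)g(y)\,d\nu^*(y)$. By (3.1), (3.2) and the Cauchy–Schwarz inequality,

$$\frac Bz=N\int k\,d\nu^*\ge\frac{N\bar C^2}{T}.\tag{3.3}$$

Thus $f=\phi/B$ is a well-defined even function, and $f=O(C)$. We have $E^*[fG]=-E\,R(zG)$, with $Rt=-C\theta_1$ and $R\theta_1=s(1-\theta_1^2)$. Hence

$$E^*f=b_1,\quad E^*[ft/z]=0,\quad E^*[fC]=E[C^2\theta_1],\quad E^*[fx_1]=M_{11}-Z.\tag{3.4}$$

Similarly,

$$a:=E^*[C^2\theta_1^2]=E[\theta_1^2(1+2s^2)],\qquad q:=E^*[fC\theta_1]=a-S.$$

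**Lemma 3.1.** *We have $Z\le\frac4{5N}$ and $S\le\frac1{N-2}$. For $\lambda\ge0$ and $Y_\lambda=4s^2+2\lambda z^2+\frac{\lambda^2}{4}z^2C^{-2}$,*

$$2S+\gamma EY_\lambda\le1+\tfrac17\lambda^2\vartheta,\tag{3.5}$$

$$E\big[\theta_1^2(1+3s^2)+(1-\theta_1^2)(s^2+\gamma Y_\lambda)\big]\le1+\tfrac3{28}\lambda^2\vartheta.\tag{3.6}$$

*Proof.* For an odd function $v=gB$, the equality in (3.3) gives

$$Ev^2-[v\nu,v\nu]=\frac N2\iint k(\delta g)^2d\nu^*d\nu^*\ge0 .$$

If $\mu$ is odd and $v=NU_\mu$, then $Ev^2=[\mu,v\nu]$. Cauchy–Schwarz therefore yields

$$E(NU_\mu)^2\le[\mu,\mu].$$

The choice $\mu=\frac4Nz\sigma$ gives the bound on $Z$.

Next take $\mu=\phi\nu-\frac{20}N\lambda\gamma zx_1\sigma$, so that $NU_\mu=\phi-4\gamma s\theta_1-\lambda\gamma zx_1$. Expand the squares, using $E[\phi s\theta_1]=q$ and $\int z^2x_1^2\,d\sigma=\frac1{35}$. We obtain

$$q\ge\gamma E[\theta_1^2Y_\lambda]-\tfrac1{28}\lambda^2\vartheta .$$

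Summing over all four coordinate directions gives (3.5), and summing over the last three gives (3.6). The bound on $S$ is (3.5) with $\lambda=0$. ∎

The next lemma is the spectral gap inequality.

**Lemma 3.2.** *Let $\Gamma=\vartheta(T+m)/\bar C^2$. For every even $g\in L^2(\nu^*)$,*

$$2E^*[fg]-q-\Gamma E^*g^2\le\frac2{\bar C}\,E[C^2\theta_1]\,E^*g.\tag{3.7}$$

*In particular,*

$$a(1-\Gamma)\le S,\qquad E^*f^2-\frac{b_1^2}{1-Z}\le\Gamma q.\tag{3.8}$$

*Proof.* By (3.1), $\int k\,\delta f\,d\nu^*(y)=\vartheta C\theta_1$. Hence $\frac12\iint k(\delta f)^2d\nu^*d\nu^*=\vartheta q$. With $\Xi=g(x)C(y)-C(x)g(y)$ we have

$$k(\delta f)^2\ge2\Xi\,\delta f-(1-x'\cdot y')\,\Xi^2 .$$

Integrating and using (3.2),

$$\vartheta q\ge2\bar CE^*[fg]-2E^*[fC]E^*g-TE^*g^2+(E^*[gC])^2-|E^*[g\theta]|^2 .$$

Drop the square $(E^*[gC])^2$, use $|E^*[g\theta]|^2\le mE^*g^2$, and replace $g$ by $\vartheta g/\bar C$. This proves (3.7). For (3.8), take $g=C\theta_1$ and $g=\Gamma^{-1}\big(f-\frac{b_1}{1-Z}\big)$. ∎

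Put $d=\frac87(N-2)$ if $N\ge4.7$, and $d=N-2$ otherwise. Thus $d\ge4$ for $N\ge5.5$, and $d\ge6$ for $N\ge7.25$.

**Lemma 3.3.** *We have $B/z\ge d$. If $N\ge4.7$ and $0\le y\le1$, then*

$$\bar C\ge1+\frac{4d-9}{8d-12}S,\qquad \frac{T+y}{\bar C^2}\le\frac78\Big(\frac N{N-2}+y\Big).\tag{3.9}$$

*Proof.* By (3.3), $B/z\ge N/T\ge N-2$. Suppose $B/z\ge p>9/4$, and apply $E^*G\ge pE[z^2G]$ to $G=C^2\frac{C-1}{C+1}$. This gives

$$pE(C-1)^2\le E\Big[(C-1)\Big(2C-\frac1{C+1}\Big)\Big]\le\frac94E(C-1)^2+\frac32E(C-1).$$

Since $S=E(C-1)^2+2E(C-1)$, we get $\bar C\ge1+cS$ with $c=\frac{4p-9}{8p-12}$.

Take $p=N-2$ with $4.7\le N\le8$. Then $c\le\frac5{12}$ and $\frac c{N-2}\ge\frac5{72}$. The function $(1+y+2S)/(1+cS)^2$ increases for $0\le S\le\frac1{N-2}$, and $(77/72)^2>8/7$. This proves the second inequality in (3.9). Taking $y=0$ in it, (3.3) gives $B/z\ge d$. The first inequality now follows with $p=d$. ∎

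Thus $C^d\rho$ is nonincreasing in $|t|$. Chebyshev's inequality gives the following on each line $\theta=\mathrm{const}$. If $h_1\ge0$ and $h_2$ are even, and $h_2/h_1$ is nondecreasing in $|t|$, then for $p\le d$,

$$\frac{\int h_2\rho\,dt}{\int h_1\rho\,dt}\le\frac{\int h_2C^{-p}dt}{\int h_1C^{-p}dt}.\tag{3.10}$$

Take $h_1=C^{-1}$ and $h_2=C$. By (2.5),

$$b_1+E[s^2x_1^+]=E[s^2x_1^-]\le\frac{Ex_1^-}{d-1}.\tag{3.11}$$

Since $b_1+2Ex_1^-=E|x_1|\le\sqrt m$ in every direction, it follows that

$$|b|\le\frac{\sqrt m}{2d-1}.\tag{3.12}$$

## 4. Estimates of the first two moments

Let $m_0=0.355$ if $N\ge7.25$, and $m_0=0.38$ otherwise.

**Proposition 4.1.** *We have $m\le m_0$ and $N|b|\le0.375+0.057n$. If $N\le4.7$, then also $N|b|\le0.442$.*

*Proof.* Choose coordinates with $M_{11}=m$.

**Case 1: $N\ge5.5$.** Suppose $m>m_0$.

*Step 1: a bound for $\Gamma$.* If $N\ge7.25$, then (3.10) with $p=6$ gives $Z\ge\frac47S$. Also $E[z^2C^{-2}]\ge Z^2/S$. So (3.5) with $\lambda=2$ gives

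$$S\le\frac{1+4\vartheta/7}{N-2+128\gamma/49}\le\frac{0.9}{N-2}.$$

In this range $\bar C\ge1+\frac5{12}S$. Arguing as in Lemma 3.3, we obtain $\Gamma\le\Gamma_0+\vartheta(m-m_0)/\bar C^2$, where

$$\Gamma_0=\begin{cases}\frac{256}{289}\vartheta\big(1+m_0+\frac{1.8}{N-2}\big),&N\ge7.25,\\[2pt] \frac78\vartheta\big(\frac N{N-2}+m_0\big),&N<7.25.\end{cases}$$

In both cases $\Gamma_0\le0.735$.

*Step 2: the test function.* We use (3.7) with $g=0.81\,C\theta_1+0.19\,x_1$. Writing $y=C^2$,

$$E^*g^2=E[\theta_1^2Q]\le a,\qquad Q=0.6561(2y-1)+0.2356y^{-1}+0.1083y^{-2}.$$

The right side of (3.7) is $0.38\,\epsilon_1\epsilon_2/\bar C$, where $\epsilon_1=E[C^2\theta_1]$ and $\epsilon_2=E^*x_1$. By (2.5),

$$6\epsilon_1+\epsilon_2=E\big[C\theta_1(6C-7+2C^{-4}-C^{-2})\big].$$

The last factor is nonnegative and increasing in $|t|$. Hence (3.10) and (2.5) give $|6\epsilon_1+\epsilon_2|\le\frac12H_pE|C\theta_1|$ for $p\le d$, where

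$$H_4=\frac{24}\pi-\frac{13}2<1.14,\qquad H_6=\frac{64}{3\pi}-\frac{51}8<0.416 .$$

Again by (3.10), $(E|C\theta_1|)^2\le\bar CE[C\theta_1^2]\le1.5\,\bar Cm$. Since $24\epsilon_1\epsilon_2\le(6\epsilon_1+\epsilon_2)^2$, we conclude that

$$0.62q+0.38(m-Z)-\Gamma E^*g^2\le\epsilon m,\tag{4.1}$$

with $\epsilon=0.0011$ for $N\ge7.25$ and $\epsilon=0.0078$ otherwise.

*Step 3: a linear combination.* Let $Y=Y_{1.2}$. Add to (4.1) the inequality (3.6) multiplied by $0.26(1-\vartheta)$, and the inequality

$$E[(1-\theta_1^2)(Y-s^2)]\le3S+2.76Z$$

multiplied by $0.13(1-2\vartheta)$. The result is

$$E[(1-\theta_1^2)F_0+\theta_1^2F_1]\le c_0+\epsilon m+\vartheta a(m-m_0)/\bar C^2,$$

where

$$\begin{aligned}
F_0&=z^2(0.03y-0.068+0.0468y^{-1})\ge0,\\
F_1&=0.62y+0.38(2y^{-1}-1)-\Gamma_0Q+0.26(1-\vartheta)(3y-2),\\
c_0&=0.26(1-\vartheta)\big(1+\tfrac{27}{175}\vartheta\big)+0.13(1-2\vartheta)\big(\tfrac3{N-2}+\tfrac{2.208}N\big).
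\end{aligned}$$

The function $yF_1$ increases for $y\ge1$. Indeed, $yQ$ and $y(3y-2)$ increase, so it suffices to consider $\Gamma_0=0.735$ and $\vartheta=\frac12$. In that case $(yF_1)'\ge0.091y+0.0796y^{-2}-0.158>0$. Therefore

$$c_1m\le c_0+\vartheta a(m-m_0)/\bar C^2,\qquad c_1=1-\Gamma_0+0.26(1-\vartheta)-\epsilon\ge0.395 .$$

On each of the two ranges of $N$, the function $c_1m_0-c_0$ is concave in $\vartheta$. It exceeds $0.0005$ at all four endpoints. Hence $c_1\le\vartheta a/\bar C^2$.

*Step 4: exclusion of two bubbles.* By (3.6) with $\lambda=0$, we have $1-m\ge\min(3,N-3)S$. Moreover,

$$\Lambda:=\frac{\bar C^2(1-\Gamma)}\vartheta\ge\Big(\frac1\vartheta-2\Big)+2\bar C^2-1-2S-m .$$

For $N\ge7.25$, (3.9) gives $\Lambda\ge\frac83S$. For $5.5\le N<7.25$, it gives $\Lambda\ge0.23+1.9S\ge\frac83S$. By (3.8),

$$S\ge a(1-\Gamma)\ge c_1\Lambda>S,$$

a contradiction.

**Case 2: $N\le5.5$.** Here $\Gamma<1$, so (3.8) gives $q\le\Gamma S/(1-\Gamma)$. We have $0\le t/z-1\le|s|/3$, as follows by integrating $3ts\le2sC$ for $t>0$. By (3.4),

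$$b_1^2=\big(E^*[f(1-t/z)]\big)^2\le\epsilon_0E^*f^2,\qquad \epsilon_0=\tfrac19E^*s^2=\tfrac19(2S+Z).$$

Together with (3.4) and (3.8), this yields

$$\frac{(m-Z)^2}m\le E^*f^2\le\frac{\Gamma^2S}{1-\Gamma}\Big(1-\frac{\epsilon_0}{1-Z}\Big)^{-1}.\tag{4.2}$$

Use $\Gamma\le\vartheta(\frac N{N-2}+m)$, with the extra factor $\frac78$ when $N\ge4.7$. On each interval below, this bound and its quotient by $N-2$ increase with $N$. At $m=0.38$ we find:

| range of $N$ | left side of (4.2) | right side of (4.2) |
|---|---|---|
| $(4,4.7]$ | $>0.085$ | $<0.065$ |
| $[4.7,5.2]$ | $>0.115$ | $<0.099$ |
| $[5.2,5.5]$ | $>0.134$ | $<0.130$ |

For $0.38\le m\le1$, the lower bound has $m$-derivative at least $0.72$, and the upper bound has derivative at most $0.44$. Thus $m\le0.38$.

The upper bound for $E^*f^2$ holds in every direction. For $N\le4.7$ it gives $|b|^2\le\frac2{15}\cdot0.065$, so $N|b|\le0.442$. For all $N\ge4.7$, the bound on $b$ follows from (3.12). ∎

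## 5. A priori estimate of the density

Let $\nu_p=K_pC^{4-p}\sigma$ be the probability measure proportional to $C^{-p}dt\,d\theta$. Here $K_4=1$, $K_6=\frac54$ and $K_8=\frac{35}{24}$. Write $\nu=Ae^{N\Psi}\nu_N$ with $A$ constant, and set

$$\bar\Psi(t)=\int\Psi\,d\theta,\qquad D=A\max e^{N\Psi},\qquad r=A\sup e^{N\bar\Psi}.$$

Let $c_*=\int\log C\,d\nu_8=\frac{319}{420}-\log2$. Expanding $(1-z^2)^2$ and $x_i(1-z^2)^2$ in spherical harmonics, (2.1) gives

$$U_{\nu_8}=c_*+\tfrac1{12}C^{-2}+\tfrac1{96}C^{-4}\ge0.160125-\tfrac5{48}z^2,\tag{5.1}$$

$$U_{x_i\nu_8}=x_i\chi\quad(i\le4),\qquad \chi=\tfrac14+\tfrac1{36}C^{-2}+\tfrac1{192}C^{-4}.\tag{5.2}$$

Put $\eta=\log(K_8/K_N)-nc_*$. As a function of $n$, it vanishes to second order at $0$. Its second derivative $\sum_{j\ge0}(-1)^j(N+j)^{-2}$ is positive and increasing in $n$, and $\eta<0.112$ at $n=4$. Hence $0\le\eta\le0.007n^2$.

Let $\mathcal R=d\nu/d\nu_8$. For $\pi=\nu_8$ or $\pi=(1+e\cdot x)\nu_8$, we have

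$$\log A=-N\int\Psi\,d\pi+\int\log\mathcal R\,d\pi+\eta.\tag{5.3}$$

**Lemma 5.1.** $D\le105$.

*Proof.* Let $\xi=e\cdot x$, $w=(1+\xi)/2$ and $A_j=\max_{e\in\mathbb S^4}Ew^j$. We claim that

$$A_{j+1}\le\frac{j+4}{j+4.7}A_j\qquad(j\ge2).\tag{5.4}$$

Let $e$ attain $A_{j+1}$, and put $\varphi=w^j$. Then $E[\varphi x]=Ie$, with $I=2A_{j+1}-E\varphi$. We may assume $I\ge0$, since otherwise (5.4) is clear.

Let $\alpha=(1+m_0)^{-1}$. From $\delta\varphi\,\delta\xi\ge0$ and $(1-x\cdot y)^{-1}\ge2\alpha-\alpha^2(1-x\cdot y)$, we get

$$\frac12\iint\frac{\delta\varphi\,\delta\xi}{1-x\cdot y}\,d\nu\,d\nu\ge\alpha I+(b,0)\cdot E\big[\varphi(\alpha^2\xi x-(2\alpha-\alpha^2)e)\big]\ge\alpha I-|b|E\varphi .$$

The second term of (2.4) is $4\gamma(I+I')$, where

$$I'=E[\varphi(s^2\xi-C^2e_5z)]\le E[s^2w^{j+1}].$$

Here we used $E[\varphi C^2e_5z]\ge0$, which holds because $\nu$ is even. Applying $E^*G\ge dE[z^2G]$ to $G=C^2w^{j+1}$ gives

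$$\tfrac{j+1}2I'+(d-2)E[s^2w^{j+1}]\le A_{j+1}.$$

Hence $4\gamma I'\le\frac{2(N-4)}{j+2d-3}A_{j+1}\le\frac8{j+10}A_{j+1}$.

Finally, $E[(1-\xi^2)\varphi']=2j(E\varphi-A_{j+1})$ and $N\alpha-4\gamma\ge1.9+0.13n$. Thus (2.4) and Proposition 4.1 yield

$$\frac{A_{j+1}}{A_j}\le\frac{2j+2.28+0.187n}{2j+3.8+0.26n-8/(j+10)}.$$

The right side is largest at $n=0$. There, (5.4) reduces to $0.12j^2-2.316j+12.84\ge0$, which holds because the discriminant is negative.

The numbers $\tau_j=\frac{10}7+\frac{2.8}j$ satisfy $A_j/j\le\tau_jA_j-\tau_{j+1}A_{j+1}$. Using this for $j\ge6$ and (5.4) for smaller $j$ gives $\sum_{j\ge2}A_j/j\le2.47A_2$. Also $A_1\le\frac12(1+|b|)$ and $A_2\le\frac14(1+2|b|+m_0)$. Therefore

$$\max\Psi\le-\log2+\sum_{j\ge1}\frac{A_j}j\le0.4244+0.6175m_0+1.735|b| .$$

Now use (5.3) with $\pi=\nu_8$, together with (5.1) and $\int\log\mathcal R\,d\nu_8\le0$. We obtain $\log D\le4.61$. ∎

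**Proposition 5.2.** *We have $D\le7.5$. If $N\le5.5$, then $D\le5.9$.*

*Proof.* Let $e$ maximize $\Psi$. Put $\xi=e\cdot x$ and $\pi=(1+\xi)\nu_8$. By Jensen's inequality,

$$\int\log\mathcal R\,d\pi\le\int(1+\xi)\log(1+\xi)\,d\nu_8\le\tfrac29\log2<0.155 .$$

Thus (5.3) gives

$$\log D\le\frac N8\mathcal X+\frac{0.155\,n}8+\eta,\qquad \mathcal X=8\Psi(e)-8\int\Psi\,d\pi+\int\log\mathcal R\,d\pi.\tag{5.5}$$

Let $P$, $h$ and $G$ be the functions of $\xi$ defined in the appendix. We have

$$(1+\xi)\log\mathcal R\le h\mathcal R+(1+\xi)\log\frac{1+\xi}h-(1+\xi).$$

Also $6.5E\xi^2\le6.5m_0-e_5^2$, because $m_0-Z\ge0.18$. Using (A.2), (5.1), (5.2) and $Z\le\frac4{5N}$, we find

$$\mathcal X\le\alpha_0+\frac n{12N}+\mathcal C+EG,\tag{5.6}$$

where

$$\alpha_0=1.551+6.5(m_0-0.355),\qquad \mathcal C=E[11.3\,\xi-1.55\,\xi^--8\chi\,e'\cdot x'].$$

To bound $\mathcal C$, choose the first axis along $e'$. Evenness gives $E\xi^-\ge|e'|Ex_1^-$. Moreover, $11.3-8\chi(0)<9.04$ and $0\le8(\chi(0)-\chi)\le\frac{11}{36}s^2$. So (3.11) implies

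$$\mathcal C\le\big(9.04-1.55(d-1)\big)^+|b| .$$

By Proposition 4.1, $\frac N8\mathcal C\le0.0831n+0.0127n^2$.

Since $\tilde\rho\le K_ND\le K_8e^{-0.066n}D$, the first bound in (A.1) controls $EG$. We obtain

$$\log D\le\Big(1-\frac n8\Big)\big(\alpha_0+0.054e^{-0.066n}D\big)+0.113n+0.02n^2.\tag{5.7}$$

We may instead use the second bound in (A.1), together with $3E(\xi+\frac13)^2\le3m_0+2|b|+\frac13$. For $D\ge39$ this gives $\log D\le3.05+0.015D$. That inequality fails at $D=39$ and at $D=105$, hence on the whole interval by concavity. By Lemma 5.1, $D<39$.

For fixed $\alpha_0$, the right side of (5.7) is convex in $n$. Evaluating at the relevant endpoints among $n=0,\ 0.75,\ 2.5,\ 4$ gives:

| $D$ | range of $n$ | right side of (5.7) | $\log D$ |
|---|---|---|---|
| $39$ | $[0,4]$ | $\le3.657$ | $>3.663$ |
| $7.5$ | $[0,2.5]$ | $<2$ | $>2.014$ |
| $5.9$ | $[2.5,4]$ | $<1.772$ | $>1.774$ |

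Concavity of the logarithm completes the proof. ∎

**Lemma 5.3.** *We have $r\le1.145$ if $N\ge5.5$, $r\le1.52$ if $N\ge4.7$, and $r\le1.9$ in all cases.*

*Proof.* By (2.2), $\bar\Psi(0)=E[\log(2C)-W]$. The function $\varphi=8(\log(2C)-W-U_{\nu_8})$ decreases in $|t|$. It takes values in $[-0.532,0.265]$ and has $\nu_8$-mean less than $0.0901$. Hence

$$E\varphi+\int\log\mathcal R\,d\nu_8\le0.17-\int\log(1.17-\varphi)\,d\nu_8\le0.132,$$

where the last step bounds the convex integrand by its chord. By (5.3),

$$\log A+N\bar\Psi(0)\le0.132\,N/8+0.007n^2.\tag{5.8}$$

For $t>0$ we have $\bar\Psi'(t)=z-\int W'(t-t')\,d\nu$. The function $W'(t-t')+W'(t+t')$ decreases in $|t'|$. If $N\ge5.5$, then (3.10) with $p=4$ compares $\nu$ with $\sigma$, whose potential is constant. So $\bar\Psi'\le0$, and (5.8) gives $r\le1.145$.

For smaller $N$, use $B\ge dz$ and $W'(t)\ge1-e^{-2t}$. With $y=e^{-2t}$,

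$$N\bar\Psi'\le\min\Big\{(N-d)z,\ Ny\Big(\frac N{N-2}-\frac2{1+y}\Big)^+\Big\}.$$

Integrate the first bound over $y\ge0.4$ and the second over $y\le0.4$. Then $N(\bar\Psi-\bar\Psi(0))$ is at most $0.263$ for $N\ge4.7$, and at most $0.458$ for all $N$. Combine this with (5.8). ∎

## 6. Classification of entire solutions

### 6.1. Radial symmetry for $0<\gamma\le1$

Let $\langle\cdot\rangle$ denote integration against $\nu_N$. Put

$$r_0=Ae^{N\bar\Psi},\qquad v=Ae^{N\Psi}-r_0,\qquad \psi=N(\Psi-\bar\Psi)=\log(1+v/r_0).$$

We must show that $v=0$. Let $v_2$ be the projection of $v$ in $L^2(\nu_N)$ onto the traceless quadratic forms in $x'$. Then

$$v_2=\frac{12}{\langle C^{-4}\rangle}\,x'\cdot\Big(M-\frac{1-Z}4\mathrm{Id}\Big)x'\le V:=12\Big(m_0-\frac14+\frac1{5N}\Big)\frac{(N+1)(N+3)}{N(N+2)}.\tag{6.1}$$

Define

$$\kappa_1=\frac N{192}+\frac{69N}{112(N^2-1)}+\frac{11N^2(N^2-6N+92)}{896(N+1)(N+3)(N+5)},$$

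$$\kappa_2=\frac{NK_N}{140}+\frac{N^2(N+2)}{16(N+1)(N+3)}.$$

**Lemma 6.1.** *If $\kappa\ge\max(\kappa_1,0.17)$, then*

$$\langle v\psi\rangle\le\kappa\langle v^2\rangle+(\kappa_2-\kappa)\langle v_2^2\rangle .$$

*Proof.* Let $v^{(\ell)}$ be the component of $v$ of degree $\ell$ in $\theta$, and let $\mu_\ell=v^{(\ell)}\nu_N$. Then $\langle v\psi\rangle=\sum_{\ell\ge1}[\mu_\ell,\mu_\ell]$.

Since $v$ is even in $t$, the measure $\mu_\ell$ contains only the degrees $j=\ell,\ell+2,\dots$ on $\mathbb S^4$. For $j=1,\dots,5$, the eigenvalues in (2.1) are $\frac14,\frac1{20},\frac1{60},\frac1{140},\frac1{280}$. Also

$$\|d\mu_\ell/d\sigma\|_{L^2(\sigma)}^2\le K_N\langle(v^{(\ell)})^2\rangle .$$

For $\ell\ge4$ this bounds $[\mu_\ell,\mu_\ell]/\langle(v^{(\ell)})^2\rangle$ by $\frac{NK_N}{140}\le\frac1{12}$.

For $\ell\le3$ we split off the degrees $j\le3$ and apply Bessel's inequality in $L^2(\nu_N)$. For $\ell=3$ the ratio is at most

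$$\frac{NK_N}{280}+\frac{11N}{840}\cdot\frac{105}{64}\langle C^{-6}\rangle<0.17 .$$

For $\ell=2$ we get

$$[\mu_2,\mu_2]\le\frac{NK_N}{140}\langle(v^{(2)}-v_2)^2\rangle+\kappa_2\langle v_2^2\rangle .$$

For $\ell=1$, (2.5) allows us to replace $x_i$ by $x_i-C\theta_i/\langle C^2\rangle$. The harmonics of degree three are $x_i(7z^2-1)$. So the ratio is at most

$$\frac{NK_N}{280}+\frac{69N}{280}\cdot\frac54\Big(\langle C^{-2}\rangle-\frac1{\langle C^2\rangle}\Big)+\frac{11N}{840}\cdot\frac{15}{16}\langle C^{-2}(7z^2-1)^2\rangle\le\kappa_1 .\qquad∎$$

**Lemma 6.2.** *If $0<r_0\le1.145$, $0<r_0+v\le7.5$ and $w\le1.931$, then*

$$v\log(1+v/r_0)\ge0.186v^2+0.3015(1.27vw-0.27w^2),$$

*with strict inequality when $v\ne0$.*

*Proof.* The left side is nonincreasing in $r_0$. For $v\le0.83$, it is at least $0.65v^2$, while the right side is at most $0.64v^2$.

For $v\ge0.83$, the right side is at most $0.186v^2+0.74v-0.303$. Let

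$$\Phi(v)=v\log(1+v/1.145)-0.186v^2-0.74v+0.303 .$$

This function is convex up to a point of $(2,2.5)$ and concave afterwards. We have $\Phi(1.05)>0.004$, $|\Phi'(1.05)|<0.002$ and $\Phi(6.355)>0.03$. Thus $\Phi>0$ on $[0.83,6.355]$.

For $v\ge6.355$, use $r_0\le7.5-v$. The resulting lower bound has derivative greater than $7$, while the quadratic has derivative less than $4$. ∎

**Proof of Theorem 1.1.** Monotonicity of the logarithmic mean gives

$$v\psi\ge\frac{\log(D'/r')}{D'-r'}\,v^2\qquad\text{whenever }D\le D',\ r\le r'.\tag{6.2}$$

The function $\kappa_1$ is convex on $[4,8]$. Its values at $N=4,\ 5.5,\ 7.25,\ 8$ are below $0.238,\ 0.2017,\ 0.1874,\ 0.186$, respectively.

**Case 1: $N\le5.5$.** Here $K_N\le\frac54$. If $N\le4.7$, the coefficient in (6.2) exceeds $0.28$, while $\kappa_1,\kappa_2<0.26$. If $4.7\le N\le5.5$, it exceeds $0.309$, while $\kappa_1,\kappa_2<0.306$. In both cases Lemma 6.1 forces $v=0$.

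**Case 2: $N\ge5.5$.** Now (6.2) gives $v\psi\ge0.295v^2$. Choose

$$(\zeta,\epsilon)=\begin{cases}(0.02n,\ 1-0.1n),&0\le n\le0.75,\\ (0.075n-0.035,\ 0.846-0.05n),&0.75<n\le2.5.\end{cases}$$

Then $\epsilon V\le1.931$, and $\kappa:=0.186+0.109\zeta\ge\kappa_1$. Apply Lemma 6.2 with $w=\epsilon v_2$ and weight $1-\zeta$, and (6.2) with weight $\zeta$. If $v\not\equiv0$, integration gives

$$\langle v\psi\rangle>\kappa\langle v^2\rangle+\kappa'\langle v_2^2\rangle,\qquad\kappa'=0.3015(1-\zeta)(1.27\epsilon-0.27\epsilon^2).$$

At the left ends of the two ranges of $n$, the sum $\kappa+\kappa'$ is at least $0.4875$ and $0.439$, respectively. On each range its derivative in $n$ exceeds $-0.04$. On the other hand, $\kappa_2\le0.4874-0.069n$. Hence $\kappa+\kappa'>\kappa_2$, which contradicts Lemma 6.1.

Thus $v=0$ and $u$ is radial. Uniqueness follows from Theorem A(3). ∎

### 6.2. Non-radial solutions for $1<\gamma<2$

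**Proof of Theorem 1.2.** Now $8<N<12$. Let $\mathcal H$ consist of the mean-zero functions in $H^2(\mathbb S^4)$ that are even in both $z$ and $x_1$ and are invariant under rotations of $(x_2,x_3,x_4)$. On $\mathcal H$ consider

$$J_\lambda(w)=\frac1{12\lambda}\int\big((\Delta w)^2+2|\nabla w|^2\big)d\sigma-\log\int(1-z^2)^{2\gamma}e^w\,d\sigma .$$

Critical points of $J_N$ give solutions of (2.3), hence of (1.1). Let $w_0$ correspond to the even radial solution, with measure $\nu$.

We claim that $w_0$ is a nondegenerate local minimum. By compactness of the linearized integral operator, it suffices to prove $[v\nu,v\nu]<Ev^2$ for its nonzero eigenfunctions $v$ in the symmetry class with $Ev=0$. Only even degrees $\ell$ in $\theta$ occur.

In degree $\ell\ge2$, the logarithmic kernel reduces to

$$\frac1{\ell+1}\Big(\frac{e^{-\ell|t-t'|}}\ell-\frac{e^{-(\ell+2)|t-t'|}}{\ell+2}\Big)\in\Big[0,\frac1{12}\Big].$$

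So $[v\nu,v\nu]\le\frac N{12}Ev^2$. In degree zero, write $v\rho=(g\rho)'$ with $g$ odd. Since $B'=NW''*\rho$ and $W''>0$,

$$Ev^2-[v\nu,v\nu]=E(g')^2+\frac N2\iint W''(t-t')(\delta g)^2\,d\nu\,d\nu>0 .$$

This proves the claim.

On the functions $-4\log(1+\varepsilon-x_1^2)$, normalized to have mean zero,

$$J_N=(16/N-2)\log(1/\varepsilon)+O(1)\to-\infty\qquad(\varepsilon\to0).$$

So $J_\lambda$ has a mountain pass geometry for $\lambda$ near $N$. Its level is at least $J_N(w_0)+c$, for a fixed $c>0$. Struwe's monotonicity argument, as in [ST], gives critical points $w_j\in\mathcal H$ at these levels for a sequence $\lambda_j\to N$.

By the concentration-compactness theorem [AWZ, Theorem 5.1], a subsequence either converges or concentrates all its mass at finitely many points. Normalize the total mass to be $\lambda_j/4$. A regular concentration point then carries an integer mass, and a pole carries mass $1+\gamma$. Concentration at a pole is impossible, since by evenness both poles would carry this mass. Concentration elsewhere is impossible because $1+\gamma\notin\mathbb N$.

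The limit is therefore a critical point $w$ of $J_N$ with $J_N(w)>J_N(w_0)$. By Theorem A(3), it is not radial. ∎

## Appendix: An auxiliary function

Put

$$P(\xi)=1.8+11.3\xi-1.55\xi^-+6.5\xi^2,\qquad h_*(\xi)=P(\xi)+8\log(1-\xi).$$

Let $h$ be piecewise linear with the values $h_i$ at the nodes $\xi_i$ below, and constant on $[0.87,1]$. Set $G=h-h_*$.

| $\xi_i$ | $h_*(\xi_i)$ | $h_i$ | $\omega_i$ |
|---|---|---|---|
| −1 | 0.9952 | 0.85 | 0.00123 |
| −0.8 | 0.3823 | 0.36 | 0.00779 |
| −0.7 | 0.2350 | 0.22 | 0.01310 |
| −0.6 | 0.1900 | 0.175 | 0.02052 |
| −0.5 | 0.2437 | 0.23 | 0.02854 |
| −0.4 | 0.3918 | 0.38 | 0.03684 |
| −0.3 | 0.6289 | 0.61 | 0.04517 |
| −0.2 | 0.9486 | 0.93 | 0.05333 |
| −0.1 | 1.3425 | 1.33 | 0.06110 |
| 0 | 1.8 | 1.77 | 0.10562 |
| 0.2 | 2.5349 | 2.51 | 0.15912 |
| 0.4 | 3.2734 | 3.27 | 0.17027 |
| 0.6 | 3.5897 | 3.58 | 0.12416 |
| 0.7 | 3.2632 | 3.26 | 0.07321 |
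| 0.8 | 2.1245 | 2.12 | 0.04636 |
| 0.85 | 0.9243 | 0.92 | 0.01787 |
| 0.87 | 0.2291 | 0.22 | 0.03578 |

Here $\omega_i$ is the integral of the $i$-th hat function, the last one extended by $1$, against $(1+\xi)p(\xi)$, where

$$p(\xi)=\tfrac{35}{256}(5-3\xi^2-\xi^4-\xi^6)$$

is the density of $x_1$ under $\nu_8$.

**Lemma A.1.** *For $e\in\mathbb S^4$ and $\xi=e\cdot x$,*

$$K_8\int G^+d\sigma\le0.054,\qquad K_8\int\big(G-3(\xi+\tfrac13)^2\big)^+d\sigma\le0.015,\tag{A.1}$$

$$\int(1+\xi)\log\frac{1+\xi}h\,d\nu_8\le-0.359+e_5^2.\tag{A.2}$$

*Proof.* Away from $0$ we have $h_*''=13-8(1-\xi)^{-2}$. The table and the error formula for linear interpolation give $G\le0$ on $[-1,0.87]$.

Under $\sigma$, the variable $\xi$ has density $\frac34(1-\xi^2)$. Direct integration gives

$$\int_{0.87}^1(0.23-h_*)(1-\xi^2)\,d\xi<0.04935 .$$

This proves the first bound in (A.1). The second follows from

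$$G-3(\xi+\tfrac13)^2\le8\log^+\frac{0.058}{1-\xi}.$$

For (A.2), first let $e_5=0$. Concavity of the logarithm gives

$$\int(1+\xi)\log h\,d\nu_8\ge\sum\omega_i\log h_i>0.482 .$$

By (5.1) and (5.2), $\int(1+\xi)\log(1+\xi)\,d\nu_8$ equals $\chi-U_{\nu_8}$ evaluated at $t=0$. This is less than $0.123$, which proves (A.2) in this case.

For general $e$, write

$$K_8(1-z^2)^2=1-\tfrac{14}9P_2(z)+\tfrac59P_4(z),$$

where $P_2=\frac14(5z^2-1)$ and $P_4=\frac18(21z^4-14z^2+1)$. Their squared norms in $L^2(\sigma)$ are $\frac1{14}$ and $\frac1{55}$. Let $F$ be the integrand in (A.2). By the Funk–Hecke formula and Cauchy–Schwarz, its integral differs from the value for $e_5=0$ by at most

$$\Big(\frac{(35/18)^2}{14}+\frac{(35/36)^2}{55}\Big)^{1/2}\|F\|_{L^2(\sigma)}\,e_5^2\le0.54\,\|F\|_{L^2(\sigma)}\,e_5^2 .$$

We have $|F|\le1.5$ for $\xi\le0.85$. On the remaining set, which has measure less than $0.017$, we have $|F|\le4.5$. Thus $\|F\|_{L^2(\sigma)}<1.7$, and (A.2) follows. ∎
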